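# A short proof of Lee's formula for the constant in Burghelea–Friedlander–Kappeler's gluing formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Y. Lee evaluated the constant in the gluing formula of Burghelea, Friedlander and Kappeler when the cutting hypersurface has a product neighborhood. We give a short proof of his theorem in which no symbol is computed. One resolvent identity shows that the Dirichlet-to-Neumann operator differs from an explicit operator by a term tending to zero in trace norm. The same identity proves the gluing formula itself, so neither the formula nor its constant requires the pseudodifferential calculus with parameter.

## §1 Introduction

In [2], Burghelea, Friedlander and Kappeler described how the zeta-determinant of an elliptic operator changes when the manifold is cut along a hypersurface. Their formula involves a constant defined through asymptotic expansions, and Lee [9] evaluated it in the product case. Both arguments rest on the symbol calculus with a parameter. In this paper we prove Lee's theorem, and then the gluing formula, without that calculus.

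Let $M=M_1\cup_Y M_2$ be a compact $m$-dimensional Riemannian manifold, cut along a closed hypersurface $Y$. Its boundary $Z$ may be empty. Let $\Delta_M$ be a Laplacian on a Hermitian bundle $E\to M$, that is, a symmetric non-negative second order differential operator with principal symbol $\|\xi\|^2$. We assume throughout that $Y$ has a collar $N=[-1,1]\times Y$, disjoint from $Z$, on which the metric and the bundle are products and
$$\Delta_M=-\partial_u^2+\Delta_Y .$$
Here $\Delta_Y$ is a Laplacian on $Y$, and $M_1\cap N=\{u\le 0\}$. We omit $E$ from the notation for spaces of sections. A section is *piecewise smooth* if it is smooth up to the boundary on each $M_i$.

Write $D$ and $B$ for the restrictions to $Z$ and $Y$, and also for the corresponding Dirichlet conditions. We compare the two operators
$$A=\Delta_{M,D},\qquad A_0=\Delta_{M_1,B,D}\oplus\Delta_{M_2,B,D}$$
on $L^2(M)$. Suppose that $A_0+\lambda$ is invertible. For $f\in C^\infty(Y)$, let $P(\lambda)f$ be the unique piecewise smooth solution of
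$$(\Delta_M+\lambda)\phi=0\ \text{ off } Y,\qquad \phi|_Y=f,\qquad \phi|_Z=0 .$$
The Dirichlet-to-Neumann operator is
$$R(\lambda)=JP(\lambda),\qquad\text{where}\quad J\phi=\partial_u\phi|_{u=0-}-\partial_u\phi|_{u=0+}.$$
All complex powers are taken with the cut $(-\infty,0]$, and $\log\operatorname{Det}\Lambda=-\zeta_\Lambda'(0)$. In $\zeta_{\Delta_Y}$ the zero eigenvalues are omitted. We put
$$b=\zeta_{\Delta_Y}(0)+\dim\ker\Delta_Y .$$

Let $\alpha_1,\dots,\alpha_m$ be the numbers for which $\prod_k(x+\alpha_k)=x^m+1$. Let $c_k$ be the zero coefficient, that is, the constant term, in the asymptotic expansion of $\log\operatorname{Det}R(\alpha_kt)$ as $t\to\infty$. The gluing formula ([2], in the form given in [8], [9]) reads as follows.

**Theorem 1.1.** *For $t>0$,*
$$\log\operatorname{Det}(A^m+t^m)-\log\operatorname{Det}(A_0^m+t^m)=-\sum_k c_k+\sum_k\log\operatorname{Det}R(\alpha_kt).$$

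Our main object is the following theorem of Lee [9], together with its corollary.

**Theorem 1.2.**
$$\sum_k c_k=m\log 2\cdot\bigl(\zeta_{\Delta_Y}(0)+\dim\ker\Delta_Y\bigr).$$

**Corollary 1.3.** *If $\Delta_{M,D}$ is invertible, then*
$$\log\operatorname{Det}\Delta_{M,D}-\log\operatorname{Det}\Delta_{M_1,B,D}-\log\operatorname{Det}\Delta_{M_2,B,D}=-b\log 2+\log\operatorname{Det}R(0).$$

*Remark.* The condition on $Z$ enters our proofs only through non-negativity and the facts (a), (b) of Section 2. They therefore apply unchanged to the Hodge Laplacian with the absolute or relative condition on $Z$, as needed for the applications in [9].

Lee obtains the full symbol of $R(\lambda)$ recursively from a Riccati equation. He then applies the theorem of [2] that the symbol with parameter determines the expansion of $\log\operatorname{Det}R(\lambda)$, and finishes with a heat expansion in complex time. One could instead read off the constant from a cylinder once it is known to be local, but the locality in [2] comes from the same calculus. Related gluing formulas, also using pseudodifferential methods, are in [3], [7], [10].

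The main idea here is to cut off the explicit solution on the infinite cylinder and correct it by the Dirichlet resolvent. The error is small in trace norm, and this controls the determinant directly (Section 2). Theorem 1.2 then follows from the ordinary heat expansion on $Y$ (Section 3). In Section 4 the same estimate gives Theorem 1.1 and Corollary 1.3, so we do not assume the gluing formula anywhere.

The statements above are not new, and several devices in the proof have precedents. The closest is in Kalvin [6], who compares two metrics on a surface by a cutoff identity like (2.2) and fixes a relative gluing constant by trace norm decay. Formula (2.4) is a standard trace class perturbation formula. The factorization of $x^m+t^m$ is used in [8], and the Mellin computation in Section 3 is classical (cf. [13]). The identities in Lemma 4.1 go back to [2], [4]. Differentiating them until the trace becomes cyclic follows Behrndt, Langer and Lotoreichik [1].

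## §2 The comparison of $R(\lambda)$ with an explicit operator

Besides basic operator theory, we use three standard facts ([5], [11], [12]).

**(a)** The operators $A$ and $A_0$ are self-adjoint. The resolvent of $A$ maps $L^2(M)$ boundedly into $H^2(M)$ and preserves smoothness. The resolvent of $A_0$ maps $L^2(M)$ boundedly into $H^2(M_1)\oplus H^2(M_2)$ and preserves piecewise smoothness.

**(b)** If $\Lambda$ is $A$, $A_0$ or $\Delta_Y$, then $(\Lambda+1)^{-p}$ is of trace class for $p>m/2$. If the spectrum of $\Lambda+\lambda$ avoids $(-\infty,0]$, then $\zeta_{\Lambda+\lambda}$ continues meromorphically to $\mathbb C$ and is regular at $0$.

**(c)** The heat expansion of the elliptic operator $\Delta_Y^m$, which has order $2m$, is
$$\operatorname{Tr}e^{-\tau\Delta_Y^m}=b+\sum_{j=1}^{m-1}a_j\tau^{-j/2m}+O(\tau^{1/2m}),\qquad \tau\to0 .$$
Its constant term is $b$ because $\zeta_{\Delta_Y^m}(s)=\zeta_{\Delta_Y}(ms)$.

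Let $\Pi$ be the orthogonal projection onto $\ker\Delta_Y$, and put $L=\Delta_Y+\Pi$. Then $L>0$ and $\zeta_L(0)=b$, and (b), (c) hold with $L$ in place of $\Delta_Y$.

Let $\epsilon\ge0$ be the smaller of the lowest eigenvalues of $A$ and $L$. By the min-max principle, $A_0\ge\epsilon$ as well. The domain $\Omega=\mathbb C\setminus(-\infty,-\epsilon]$ contains $0$ when $A$ is invertible. For $\lambda\in\Omega$ put
$$G=(A+\lambda)^{-1},\qquad G_0=(A_0+\lambda)^{-1},\qquad S=\sqrt{L+\lambda},\qquad T=2S .$$
By a *sector* we mean a set $\{|\lambda|\ge1,\ |\arg\lambda|\le\theta\}$ with $\theta<\pi$. The trace norm is denoted by $\|\cdot\|_1$.

**Proposition 2.1.** *For $\lambda\in\Omega$, the operator $P(\lambda)$ is bounded from $L^2(Y)$ to $L^2(M)$, and*
$$R(\lambda)=T(\lambda)+K(\lambda),$$
*where $K(\lambda)$ is of trace class and maps $L^2(Y)$ into $C^\infty(Y)$. Moreover, $K$ is holomorphic in trace norm, and $\|K(\lambda)\|_1=O(|\lambda|^{-1/4})$ in every sector.*

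*Proof.* Choose $\chi\in C_c^\infty(-1,1)$ with $0\le\chi\le1$ and $\chi=1$ on $[-\frac12,\frac12]$. For $f\in C^\infty(Y)$ put $Vf=\chi(u)e^{-|u|S}f$. Then $BVf=f$ and $JVf=Tf$. Off $Y$ we have
$$(\Delta_M+\lambda)Vf=Wf,\qquad Wf:=\bigl(2\operatorname{sgn}(u)\chi'S-\chi''-\chi\Pi\bigr)e^{-|u|S}f. \tag{2.1}$$
By uniqueness for the Dirichlet problem,
$$P=V-G_0W,\qquad\text{and so}\qquad R=T-JG_0W. \tag{2.2}$$

By (a), $JG_0(1):L^2(M)\to L^2(Y)$ is bounded. Hence
$$JG_0(\lambda)=JG_0(1)\bigl(1+(1-\lambda)G_0(\lambda)\bigr)$$
is holomorphic on $\Omega$. By the spectral theorem it is uniformly bounded in every sector.

It remains to estimate $W$. Let $\{e_j\}$ be an orthonormal eigenbasis of $\Delta_Y$, with $Le_j=\mu_je_j$, and put $s_j=\sqrt{\mu_j+\lambda}$. In a sector, or on a compact subset of $\Omega$, there is $c>0$ such that
$$\operatorname{Re}s_j\ge c\bigl(\sqrt{\mu_j}+\sqrt{|\lambda|}\bigr)\ge c|s_j| .$$
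Since $\chi'$ and $\chi''$ vanish for $|u|<\frac12$, (2.1) gives
$$\|We_j\|\le C(1+|s_j|)e^{-\frac12\operatorname{Re}s_j}+(\operatorname{Re}s_j)^{-1/2}\|\Pi e_j\| . \tag{2.3}$$
The last term occurs for finitely many $j$ only. By (b), the series $W=\sum_j\langle\cdot,e_j\rangle We_j$ therefore converges in trace norm, locally uniformly on $\Omega$, and $\|W\|_1=O(|\lambda|^{-1/4})$ in every sector.

Finally, $V$ is bounded, and (2.1) shows that $Wf$ is piecewise smooth for every $f\in L^2(Y)$. All the assertions now follow from (2.2) and (a), with $K=-JG_0W$. ∎

We regard $R=T+K$ as a closed operator with the domain of $T$, and define
$$F(\lambda)=\log\operatorname{Det}R(\lambda)-\log\operatorname{Det}T(\lambda).$$

**Lemma 2.2.** *For $\lambda\in\Omega$, the operator $R+x$ is invertible for all $x\ge0$, and*
$$F(\lambda)=\int_0^\infty\operatorname{Tr}\bigl[(T+x)^{-1}-(R+x)^{-1}\bigr]\,dx. \tag{2.4}$$
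*The function $F$ is holomorphic on $\Omega$, and $F(\lambda)=O(|\lambda|^{-1/4})$ in every sector.*

*Proof.* Suppose that $(R+x)f=0$. Then $f=-(T+x)^{-1}Kf$ is smooth. Put $\phi=Pf$, and let $q$ be the quadratic form of $A$. Green's formula gives
$$0=\langle(R+x)f,f\rangle=q(\phi)+\lambda\|\phi\|^2+x\|f\|^2 .$$
Since $q(\phi)\ge\epsilon\|\phi\|^2$ and $\lambda+\epsilon\notin(-\infty,0]$, we get $\phi=0$, and so $f=0$. By the Fredholm alternative, $R+x$ is invertible.

The norms of $(T+x)^{-1}$ and $(R+x)^{-1}$ are $O((1+x)^{-1})$, locally uniformly in $\lambda$. Hence
$$(T+x)^{-1}-(R+x)^{-1}=(R+x)^{-1}K(T+x)^{-1}$$
is $O((1+x)^{-2})$ in trace norm, and it is holomorphic in $\lambda$.

The powers $R^{-s}$ and $T^{-s}$ are defined by integrating $z^{-s}$ against the resolvents along a contour around $(-\infty,0]$. The last estimate shows that the contour integral for $\zeta_R(s)-\zeta_T(s)$ converges for $\operatorname{Re}s>-1$. For $|\operatorname{Re}s|<1$ we collapse the contour onto the cut and obtain
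$$\zeta_T(s)-\zeta_R(s)=\frac{\sin\pi s}{\pi}\int_0^\infty x^{-s}\operatorname{Tr}\bigl[(T+x)^{-1}-(R+x)^{-1}\bigr]\,dx .$$
Differentiation at $s=0$ gives (2.4), and (2.4) shows that $F$ is holomorphic.

For large $\lambda$ in a sector we have $\operatorname{Re}T\ge2$ and $\|K\|\le1$. Both resolvents then have norm at most $(1+x)^{-1}$, so that $|F|\le\|K\|_1$. ∎

## §3 The zero coefficient of $\sum_k\log\operatorname{Det}R(\alpha_kt)$ as $t\to\infty$

We sum over $k$ before expanding, so that only a positive operator has to be considered.

**Lemma 3.1.** *Let $\Lambda$ be $L$, $A$ or $A_0$, and let $t>0$. Then, as $s\to0$,*
$$\sum_k\zeta_{\Lambda+\alpha_kt}(s)=m\,\zeta_{\Lambda^m+t^m}(s/m)+O(s^2).$$

*Proof.* An eigenvalue $\nu$ of $\Lambda$ contributes
$$d_\nu(s)=\sum_k(\nu+\alpha_kt)^{-s}-m(\nu^m+t^m)^{-s/m}$$
to the difference. Since $\sum_k\alpha_k^l=0$ for $0<l<m$, the binomial series gives $d_\nu(s)=O(\nu^{-\operatorname{Re}s-m})$ as $\nu\to\infty$, locally uniformly in $s$. By (b), $\sum_\nu d_\nu(s)$ converges locally uniformly for $\operatorname{Re}s>-m/2$.

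Clearly $d_\nu(0)=0$. The set of the $\alpha_k$ is closed under conjugation and does not contain $-1$. Hence $\sum_k\log(\nu+\alpha_kt)=\log(\nu^m+t^m)$, which says that $d_\nu'(0)=0$. ∎

Now we prove Theorem 1.2. Since $\zeta_T(s)=2^{-s}\zeta_{L+\lambda}(s/2)$, we have
$$\log\operatorname{Det}T(\lambda)=\log2\cdot\zeta_{L+\lambda}(0)+\tfrac12\log\operatorname{Det}(L+\lambda). \tag{3.1}$$
Lemmas 2.2 and 3.1 therefore give
$$\sum_k\log\operatorname{Det}R(\alpha_kt)=m\log2\cdot\zeta_{L^m+t^m}(0)+\tfrac12\log\operatorname{Det}(L^m+t^m)+O(t^{-1/4}). \tag{3.2}$$

Let $\rho(\tau)$ be the remainder in (c) for the operator $L$. It is bounded for $\tau\ge1$, so $|\rho(\tau)|\le C\tau^{1/2m}$ for all $\tau>0$. Taking the Mellin transform of $e^{-\tau t^m}\operatorname{Tr}e^{-\tau L^m}$, we get
$$\zeta_{L^m+t^m}(s)=bt^{-ms}+\frac1{\Gamma(s)}\Bigl\{\sum_{j=1}^{m-1}a_j\Gamma\bigl(s-\tfrac j{2m}\bigr)t^{j/2-ms}+\int_0^\infty\tau^{s-1}e^{-\tau t^m}\rho(\tau)\,d\tau\Bigr\}.$$
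The expression in braces is holomorphic at $s=0$, where the integral is $O(t^{-1/2})$. Since $1/\Gamma(s)=s+O(s^2)$, it follows that
$$\zeta_{L^m+t^m}(0)=b, \tag{3.3}$$
and (3.2) becomes
$$\sum_k\log\operatorname{Det}R(\alpha_kt)=-\frac12\sum_{j=1}^{m-1}a_j\Gamma\bigl(-\tfrac j{2m}\bigr)t^{j/2}+\frac{mb}2\log t+mb\log2+O(t^{-1/4}).$$
The zero coefficient is $mb\log2$, and Theorem 1.2 is proved. ∎

## §4 The gluing formula for the zeta-determinant

In this section we prove Theorem 1.1 and Corollary 1.3. A prime on an operator or on $F$ denotes $d/d\lambda$. By (a), the operator $BG:L^2(M)\to L^2(Y)$ is bounded.

**Lemma 4.1.** *On $\Omega$ we have*
$$G-G_0=P\cdot BG,\qquad R^{-1}R'=BG\cdot P,\qquad P'=-G_0P .$$

*Proof.* All the operators in these identities are bounded, so it suffices to work with smooth sections. For smooth $h$, the section $(G-G_0)h$ solves the Dirichlet problem with boundary value $BGh$ on $Y$. This is the first identity. Applying $J$ and using $JGh=0$, we get $BG=-R^{-1}JG_0$.

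Uniqueness for the Dirichlet problem also gives
$$P(\lambda)-P(\lambda_1)=(\lambda_1-\lambda)G_0(\lambda)P(\lambda_1).$$
Hence $P'=-G_0P$ and $R'=-JG_0P$, and the second identity follows. ∎

**Lemma 4.2.** *For $n=2m$ and $\lambda\in\Omega$,*
$$F^{(n)}(\lambda)=-(n-1)!\,\bigl\{\operatorname{Tr}G^n-\operatorname{Tr}G_0^n-\tfrac12\operatorname{Tr}(L+\lambda)^{-n}\bigr\}.$$

*Proof.* Let $X,X_0,U,U_0$ be bounded operators such that $X-X_0$ and $U-U_0$ are of trace class. Then
$$\operatorname{Tr}(XU-X_0U_0)=\operatorname{Tr}(UX-U_0X_0),$$
because both sides equal $\operatorname{Tr}((X-X_0)U)+\operatorname{Tr}(X_0(U-U_0))$.

The operator $T'=S^{-1}$ is bounded, and $R'-T'=K'$ is of trace class. We may thus take $U=(R+x)^{-1}$, $X=UR'$, $U_0=(T+x)^{-1}$ and $X_0=U_0T'$. The $\lambda$-derivative of the integrand in (2.4) is then
$$\operatorname{Tr}(XU-X_0U_0)=\operatorname{Tr}(UX-U_0X_0)=-\partial_x\operatorname{Tr}(X-X_0).$$
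Here $X-X_0=(U-U_0)R'+U_0K'$ is holomorphic in $\lambda$ and tends to zero as $x\to\infty$, both in trace norm. Integrating in $x$ and using Lemma 4.1, we obtain
$$F'=\operatorname{Tr}\bigl[R^{-1}R'-T^{-1}T'\bigr]=\operatorname{Tr}\bigl[BG\cdot P-\tfrac12(L+\lambda)^{-1}\bigr]. \tag{4.1}$$

We differentiate (4.1) another $n-1$ times. The derivatives of the two factors are
$$(BG)^{(i)}=(-1)^i\,i!\,BG\cdot G^i,\qquad P^{(l)}=(-1)^l\,l!\,G_0^lP .$$
If $i+l=2m-1$, then $i\ge m$ or $l\ge m$. By (b), one of these two operators is then of trace class, and the other is bounded. So in each term of the Leibniz formula we may exchange the factors under the trace. This gives
$$\operatorname{Tr}(BG\cdot P)^{(n-1)}=\operatorname{Tr}(P\cdot BG)^{(n-1)}=\operatorname{Tr}(G-G_0)^{(n-1)} .$$
Since $n$ is even, the lemma follows. ∎

**Theorem 4.3.** *For every $\lambda\in\Omega$,*
$$\log\operatorname{Det}(A+\lambda)-\log\operatorname{Det}(A_0+\lambda)=-\log2\cdot\zeta_{L+\lambda}(0)+\log\operatorname{Det}R(\lambda).$$

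*Proof.* Put $\eta(s)=\zeta_{A+\lambda}(s)-\zeta_{A_0+\lambda}(s)-\frac12\zeta_{L+\lambda}(s)$. For $z\notin(-\infty,0]$ and $0<\operatorname{Re}s<n$, Euler's beta integral reads
$$z^{-s}=\frac{(n-1)!}{\Gamma(s)\Gamma(n-s)}\int_0^\infty x^{n-s-1}(z+x)^{-n}\,dx .$$
For $m/2<\operatorname{Re}s<n$ we may sum this over the three spectra, since (b) gives absolute convergence. Lemma 4.2 then yields
$$\eta(s)=-\frac1{\Gamma(s)\Gamma(n-s)}\int_0^\infty x^{n-s-1}F^{(n)}(\lambda+x)\,dx. \tag{4.2}$$

By Lemma 2.2 and Cauchy's estimate on discs of radius $x/2$, we have $F^{(i)}(\lambda+x)=O(x^{-i-1/4})$ as $x\to\infty$, for every $i\ge0$. Hence (4.2) continues to hold for $-\frac14<\operatorname{Re}s<n$. Differentiating at $s=0$ and integrating by parts, we get
$$-\eta'(0)=\frac1{(n-1)!}\int_0^\infty x^{n-1}F^{(n)}(\lambda+x)\,dx=F(\lambda).$$
By (3.1) and the definition of $F$, this is the assertion. ∎

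If $A$ is invertible, we may put $\lambda=0$ in Theorem 4.3. Since $\zeta_L(0)=b$, this proves Corollary 1.3.

In general, we put $\lambda=\alpha_kt$ and sum over $k$. By Lemma 3.1 and (3.3),
$$\log\operatorname{Det}(A^m+t^m)-\log\operatorname{Det}(A_0^m+t^m)=-mb\log2+\sum_k\log\operatorname{Det}R(\alpha_kt).$$
In view of Theorem 1.2, this proves Theorem 1.1. ∎
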